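\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\title{The Cross Number of the Direct Sum of a $p$-group and a Group of Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ord{\operatorname{ord}}
\def\lcm{\operatorname{lcm}}
\def\kk{\mathsf{k}}
\def\KK{\mathsf{K}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We determine the cross number $\KK(G)$, the little cross number $\kk(G)$ and the form of the extremal sequences for new families of groups $G=P\oplus A$, where $P$ is an arbitrary finite abelian $p$-group and $A$ has rank at most two and order prime to $p$. They include all such groups with two prime divisors, those with three when $p$ is odd, and those with four when $p\ge 11$. In particular, the Krause--Zahlten formula holds for every group of rank two with at most four prime divisors, except possibly when these are $2,3,5,7$. We also weaken the hypothesis of Kim's additivity theorem for $\kk(C_{q^a}\oplus C_{q^b}\oplus G)$, so that it holds for every group $G$ of prime power order prime to $q$.
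\end{abstract}

\section{Introduction}

Our notation follows \cite{Kim}. Let $G$ be a finite abelian group. A \emph{sequence} $S=g_1\cdots g_l$ over $G$ is an element of the free abelian monoid on $G$, and its \emph{subsequences} are its divisors. The term $0$ is allowed. We write $\sigma(S)$ for the sum of the terms and $\Sigma_0(S)$ for the set of sums of all subsequences, including the empty one. The \emph{cross number} of $S$ is
$$\kk(S)=\sum_{i=1}^l\frac1{\ord(g_i)}.$$

A sequence is \emph{zero-sum free} if no nonempty subsequence has sum $0$. It is \emph{minimal zero-sum} if it is nonempty and has sum $0$, while no nonempty proper subsequence does. We call a sequence \emph{primitive} if it is of one of these two kinds. The largest cross number of a zero-sum free sequence over $G$ is denoted by $\kk(G)$, and that of a minimal zero-sum sequence by $\KK(G)$.

If $G=C_{Q_1}\oplus\cdots\oplus C_{Q_t}$ with prime powers $Q_i$, put
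$$\kk^\star(G)=\sum_{i=1}^t\Bigl(1-\frac1{Q_i}\Bigr),\qquad \KK^\star(G)=\kk^\star(G)+\frac1{\exp(G)}.$$
For a corresponding basis $e_1,\dots,e_t$, the sequences $\prod e_i^{Q_i-1}$ and $(e_1+\dots+e_t)\prod e_i^{Q_i-1}$ show that $\kk(G)\ge\kk^\star(G)$ and $\KK(G)\ge\KK^\star(G)$. The next conjecture goes back, for cyclic groups, to Krause and Zahlten \cite{KZ}.

\begin{conj}\label{conj:value}
We have $\KK(G)=\KK^\star(G)$ and $\kk(G)=\kk^\star(G)$.
\end{conj}

Call a sequence \emph{split} if all its terms have prime power order. Kim \cite{Kim} proposed the following description of the extremal sequences.

\begin{conj}\label{conj:form}
Every zero-sum free sequence with cross number $\kk(G)$ is split. Every minimal zero-sum sequence with cross number $\KK(G)$ has the form $gS$ with $g\in G$ and $S$ split.
\end{conj}

We prove both conjectures for families of groups in which all Sylow subgroups but one have rank at most two.

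\section{Previous Results}

\begin{thm}\label{thm:old}
Conjecture~\ref{conj:value} holds for the following groups.
\begin{enumerate}
\item \cite{G} All finite abelian $p$-groups.
\item \cite{GS} $C_p^s\oplus C_{q^a}\oplus C_{q^b}$, for distinct primes $p,q$.
\item \cite{GS} $C_p^s\oplus C_n$, where $p\nmid n$ and the prime divisors $p_1<\dots<p_t$ of $n$ satisfy either $t\le3$ and $p_1\cdots p_t\ne30$, or $p_i\ge i^3$ for all $i$.
\end{enumerate}
\end{thm}

Part 1 (see also \cite[Theorem 5.5.9]{GH}) is the only result on cross numbers that our proofs assume. He \cite{H} proved that $\kk(C_{q^a}\oplus G)=\kk(C_{q^a})+\kk(G)$ if the prime $q$ does not divide $n=\exp(G)$ and $\sum_{d\mid n}1/d\le q/(q-1)$. The two main theorems of Kim are as follows.

\begin{thm}[\cite{Kim}, Theorems 7 and 8]\label{thm:kim}
\leavevmode
\begin{enumerate}
\item Let $H=C_{q^a}\oplus C_{q^b}$, where the prime $q$ does not divide $n=\exp(G)$. If $\sum_{1<d\mid n}1/d<1/(2q+1)$, then $\kk(H\oplus G)=\kk(H)+\kk(G)$.
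\item Let $p,q,r$ be distinct primes and let $P$ be a finite abelian $p$-group. Conjectures~\ref{conj:value} and~\ref{conj:form} hold for $P\oplus C_{q^a}$ and for $C_p\oplus C_q\oplus C_r$.
\end{enumerate}
\end{thm}

These results allow two noncyclic Sylow subgroups only if one of them is elementary and no third prime occurs, or if the primes are far apart. They do not cover $C_{36}\oplus C_{36}$ or $C_{30}\oplus C_{30}$. See \cite{BS} for a more recent account of the problem.

\section{Summary of Main Results}

Our first theorem allows one prime divisor of $|G|$ to be arbitrary in Theorem~\ref{thm:kim}(1).

\begin{thm}\label{thm:add}
Let $H$ be a finite abelian $q$-group of rank $\rho\in\{1,2\}$, and let $G$ be a finite abelian group of exponent $n$ prime to $q$. If some prime $p$ satisfies
\begin{equation}\label{eq:hyp}
\frac1p+\rho q\sum_{\substack{1<d\mid n\\ p\nmid d}}\frac1d\le 1,
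\end{equation}
then $\kk(H\oplus G)=\kk(H)+\kk(G)$.
\end{thm}

For $p\mid n$, the left side of \eqref{eq:hyp} is at most $2q\sum_{1<d\mid n}1/d$, so Kim's hypothesis implies \eqref{eq:hyp}. Condition \eqref{eq:hyp} also holds whenever $n$ is a prime power. The second theorem is our main result.

\begin{thm}\label{thm:main}
Let $G=P\oplus A$, where $P\neq0$ is any finite abelian $p$-group and $A\ne0$ is a finite abelian group of rank at most two with $p\nmid|A|$. Assume one of the following.
\begin{enumerate}
\item $|A|$ is a prime power.
\item $|A|$ has two prime divisors, and $p$ is odd, or $P$ is elementary, or $A$ is cyclic.
\item $|A|$ has three prime divisors, and $p\ge11$.
\item $|G|$ has $\omega$ prime divisors, each at least $\omega^3$.
\end{enumerate}
Then Conjectures~\ref{conj:value} and~\ref{conj:form} hold for $G$, and the term $g$ in Conjecture~\ref{conj:form} has order $\exp(G)$.
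\end{thm}

Cases 1 and 2 contain Theorem~\ref{thm:old}(2) and Theorem~\ref{thm:kim}(2). Taking $p$ to be the largest prime divisor of $|G|$ gives the following.

\begin{cor}\label{cor:ranktwo}
Let $m\mid n$, where $n$ has at most four prime divisors and these do not form the set $\{2,3,5,7\}$. Then both conjectures hold for $C_m\oplus C_n$.
\end{cor}

From Kim's proof of Theorem~\ref{thm:kim}(2) we take three ideas: extracting zero-sum blocks along a chain of orders while carrying the leftover terms forward, combining the resulting inequality with one for a subgroup, and deducing the structure from the case of equality. His argument needs blocks of cross number at most $1$, which need not exist in rank two. We show that the waste caused by a heavier block is repaid along the chain (Lemmas~\ref{lem:short} and~\ref{lem:chain}). We then bound the loss on several chains by a multiple of the deficiency $\kk(H)-\kk(S_0)$ of the subsequence $S_0$ lying in the Sylow subgroup $H$ (Lemma~\ref{lem:elim}).

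\section{Proof of Theorem~\ref{thm:add}}\label{sec:add}

In this section $H$ is a $q$-group of rank $\rho\in\{1,2\}$ and exponent $Q$, and $\kappa=\kk^\star(H)$. By Theorem~\ref{thm:old}(1),
\begin{equation}\label{eq:pgroup}
\kk(H)=\kappa\ge1-\frac1Q,\qquad \KK(H)=\kappa+\frac1Q\le\rho.
\end{equation}
We begin with the group algebra argument of Olson and Geroldinger (see \cite[Section 5.5]{GH}), with an extra variable that records cross numbers.

\begin{lem}\label{lem:algebra}
Let $S=g_1\cdots g_l$ be a sequence over $H$ with $\kk(S)=\kappa+\phi$, where $\phi>0$. Then $\prod_i(1-X^{g_i})=0$ in $\F_q[H]$, and $(Y-1)^{Q\phi}$ divides
$$F_S(Y)=\sum_{V}(-1)^{|V|}Y^{Q\kk(V)}\in\F_q[Y].$$
Here $V$ runs over the zero-sum subsequences of $S$, counted by their index sets and including the empty one, and $|V|$ is the length of $V$.
\end{lem}

\begin{proof}
Let $(e_j)$ be a basis of $H$ with $\ord(e_j)=Q_j$. Put $x_j=X^{e_j}-1$ and $y=Y-1$, so that $\F_q[H][Y]=\F_q[(x_j),y]/(x_j^{Q_j})$. Give $x_j$ weight $1/Q_j$ and $y$ weight $1/Q$. If $g=\sum c_je_j$ has order $e$, with $c_j\ge0$, then $c_j$ is a multiple of the $q$-power $m_j=\max(1,Q_j/e)$. Hence
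$$X^gY^{Q/e}=(1+y^{Q/e})\prod_j(1+x_j^{m_j})^{c_j/m_j},$$
and all monomials of $1-X^gY^{Q/e}$ have weight at least $1/e$. So all monomials of $\prod_i(1-X^{g_i}Y^{Q/\ord(g_i)})$ have weight at least $\kappa+\phi$. The $x_j$ contribute at most $\kappa$ to a nonzero monomial, so this product is divisible by $y^{Q\phi}$. Setting $Y=1$ gives the first assertion. Taking the coefficient of $X^0$ gives the second.
\end{proof}

The next lemma is a cross number analogue of a theorem of Wang and Zhao \cite{WZ} on lengths. For $H=C_q\oplus C_q$ it is their result.

\begin{lem}\label{lem:short}
Every sequence $S$ over $H$ with $\kk(S)=\kappa+\phi$ and $\phi>0$ has a nonempty zero-sum subsequence $Z$ with $\kk(Z)\le\max(1,2-\phi)$.
\end{lem}

\begin{proof}
We may assume that all nonempty zero-sum subsequences of $S$ have cross number greater than $1$. We claim that they all have cross number less than $2$.

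Otherwise, let $T$ be a shortest zero-sum subsequence with $\kk(T)\ge2$. Let $g$ be a term of $T$ of largest order $e$, and put $T'=Tg^{-1}$. We regard $T'$ as a sequence over $H'=\{h\in H:eh=0\}$, which has exponent $e>1$ and satisfies $\kk^\star(H')\le2-2/e$. Then
$$\kk(T')-\kk^\star(H')\ge\psi:=\min\bigl(1,\kk(T)-2+1/e\bigr)>0.$$
By Lemma~\ref{lem:algebra} for $H'$, and since $Y^e-1=(Y-1)^e$, the polynomial $F_{T'}+Y^e-1$ is divisible by $(Y-1)^{e\psi}$.

Let $V$ be a nonempty zero-sum subsequence of $T'$. Then $\kk(V)<2$ by the choice of $T$, and $\kk(V)<\kk(T)-1$ because $TV^{-1}$ is nonempty with sum $0$. Thus $1<\kk(V)<1+\psi$. It follows that $F_{T'}+Y^e-1$ is $Y^e$ times a polynomial with constant term $1$ and degree less than $e\psi$. This contradiction proves the claim.

Now work over $H$. By the claim, $F_S+Y^{2Q}-1$ is monic of degree $2Q$ with no constant term. It is divisible by $(Y-1)^{Q\min(1,\phi)}$, so it contains a monomial of degree at most $2Q-Q\min(1,\phi)$. This monomial comes from a subsequence $Z$ as required.
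\end{proof}

\begin{defn}
Let $D$ be a nonempty finite set of positive integers, and let $T$ be a sequence over $H$ in which each term $h$ carries a \emph{label} $d(h)\in D$. (Equal terms may carry different labels.) A \emph{block system} is a family of disjoint nonempty subsequences $B$ of $T$, each given a label $d(B)\in D$ divisible by the labels of its terms. It is \emph{complete} if every term lies in a block. Its \emph{loss} is
$$\sum_{h\text{ in }T}\frac1{d(h)\ord(h)}-\sum_B\frac1{d(B)}.$$
A \emph{chain} is a set of integers totally ordered by divisibility.
\end{defn}

\begin{lem}[Chain lemma]\label{lem:chain}
If $D$ is a chain, then $T$ has a system of zero-sum blocks with loss at most $\kappa/\min D$. If this system is complete, the bound can be lowered by $(1-1/Q)/\max D$.
\end{lem}

\begin{proof}
We use induction on $|D|+|T|$. Let $d=\min D$, and let $T_1$ consist of the terms labelled $d$. If $T_1$ has a nonempty zero-sum subsequence of cross number at most $1$, make it a block with label $d$. This contributes at most $0$ to the loss, and we apply induction to the remaining terms.

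Assume there is no such subsequence. If $\kk(T_1)\le\kappa$, put $m=0$ and $R=T_1$. Otherwise $\kk(T_1)=\kappa+\phi$, and Lemma~\ref{lem:short} shows that $0<\phi<1$ and that $T_1$ has a minimal zero-sum subsequence $Z$ with $\kk(Z)\le2-\phi$. Make $Z$ a block with label $d$, and put $m=1$ and $R=T_1Z^{-1}$. In both cases
\begin{equation}\label{eq:repay}
\xi:=\kappa+m-\kk(T_1)\ge0\qquad\text{and}\qquad \kappa-\kk(R)\le2\xi.
\end{equation}

Suppose $D=\{d\}$. Then the loss is $(\kappa-\xi)/d$. If the system is complete, then $T_1$ is empty or equals $Z$, and $\xi\ge1-1/Q$ by \eqref{eq:pgroup}.

Otherwise let $d'\ge2d$ be the next element of $D$. Relabel $R$ by $d'$ and apply induction, with label set $D\setminus\{d\}$, to all terms not yet in a block. If the resulting system has loss $\lambda$, then by \eqref{eq:repay} the total loss is
$$\frac{\kappa-\xi}{d}-\frac{\kk(R)}{d'}+\lambda\le\frac\kappa d+\Bigl(\lambda-\frac\kappa{d'}\Bigr).$$
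Both assertions follow.
\end{proof}

\begin{lem}[Elimination lemma]\label{lem:elim}
Let $S_0$ be a zero-sum free sequence over $H$ and put $\eps=\kappa-\kk(S_0)$. Let $D$ be partitioned into chains $D_0,\dots,D_t$ with least elements $d_0,\dots,d_t$. Then every sequence $T$ over $H$ with labels in $D$ has a block system with the following properties.
\begin{enumerate}
\item[(a)] The sum of any collection of blocks lies in $-\Sigma_0(S_0)$.
\item[(b)] The loss is at most $\displaystyle\eps\Bigl(\frac1{d_0}+\rho q\sum_{j=1}^t\frac1{d_j}\Bigr)$.
\item[(c)] If the system is complete and $\sigma(S_0T)=0$, then the bound in (b) can be lowered by $(1-1/Q)/\max D$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\alpha=\rho q\eps$.

\emph{Case 1: $\eps\ge1/q$ or $t=0$.} Adjoin $S_0$ to $T$ with label $d_0$, apply Lemma~\ref{lem:chain} to each chain, and then delete the terms of $S_0$ again. No block becomes empty, since $S_0$ is zero-sum free, and (a) holds. The loss is at most $\eps/d_0+\kappa\sum_{j\ge1}1/d_j$. This gives (b), because $\kappa\le\alpha$ if $\eps\ge1/q$. In the situation of (c), the terms of $S_0$ that were in no block have sum $0$, so there are none. Hence the system for $D_0$ was complete before the deletion, and Lemma~\ref{lem:chain} gives (c).

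\emph{Case 2: $\eps<1/q$ and $t\ge1$.} Consider the subgroup $L=\{h\in H:\eps\ord(h)<1\}$ and the element
$$f=\prod_{g\text{ in }S_0}(1-X^g)\in\F_q[H].$$
The support $W$ of $f$ is contained in $\Sigma_0(S_0)$, and the coefficient of $X^0$ in $f$ is $1$. By Lemma~\ref{lem:algebra}, we have $f\prod_{g\text{ in }V}(1-X^g)=0$ whenever $\kk(V)>\eps$. Taking for $V$ a single element of $L$ gives (i) below, and looking at the coefficient of $X^0$ gives (ii).
\begin{enumerate}
\item[(i)] $0\in W$ and $W+L=W$.
\item[(ii)] If $\kk(V)>\eps$, then $V$ has a nonempty subsequence with sum in $-W$.
\item[(iii)] If $V$ has no term in $L$ and is primitive modulo $L$, then $\kk(V)\le\min(1,\alpha)$.
\end{enumerate}
To see (iii) we may assume $\eps>0$, as otherwise $L=H$ and $V$ is empty. Let $\mu$ be the largest power of $q$ with $\mu\eps<1$. Then $\mu\ge2$ and $1/\mu\le q\eps$. An element $h\notin L$ has order $\ord(h)/\mu$ in $H/L$. So $\mu\kk(V)\le\rho$ by \eqref{eq:pgroup} for $H/L$, which proves (iii).

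Treat each chain separately, starting with an empty pool and running through its labels in increasing order. At step $d$, add the terms labelled $d$ to the pool. Then, as long as possible, remove from the pool a subsequence that is minimal zero-sum modulo $L$, and make it a block with label $d$. By (iii), each such block is a single term of $L$ or has cross number at most $\min(1,\alpha)$. The remaining pool also has cross number at most $\min(1,\alpha)$.

In the chain $D_0$ we form at most one further block. Let $d^*$ be the first step, if there is one, at which the remaining pool has cross number greater than $\eps$. Each of its terms contributes at most $\eps$, so it has a subsequence $V$ with $\eps<\kk(V)\le2\eps$. By (ii) we can remove a block $B^*$ with $\sigma(B^*)\in-W$ and $\kk(B^*)\le2\eps\le\min(1,\alpha)$. We do so as part of step $d^*$ and give it label $d^*$. The sum of any collection of blocks lies in $L$ or in $\sigma(B^*)+L$, so (i) implies (a).

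For $d$ in a given chain, let $R_d$ be the cross number of all terms added in that chain up to step $d$, minus the number of blocks formed from them by the end of that step. Thus
$$R_d=\kk(\text{pool after step }d)-\sum_{B\text{ formed so far}}(1-\kk(B)),$$
and every summand on the right is nonnegative. By partial summation, the chain contributes $\sum_dR_d(1/d-1/d^+)$ to the loss, where $d^+$ is the successor of $d$ and $1/d^+=0$ at the top. In $D_j$ with $j\ge1$ we have $R_d\le\alpha$, so the contribution is at most $\alpha/d_j$. In $D_0$ we have
$$R_d\le\eps\quad(d<d^*),\qquad R_{d^*}\le0,\qquad R_d\le2\eps\quad(d>d^*),$$
where the first bound applies throughout if $d^*$ does not exist. The last two bounds hold because the pool has cross number at most $1$ once the zero-sums modulo $L$ have been removed. As $d^+\ge2d$, the contribution of $D_0$ is at most $\eps/d_0$. This proves (b).

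In the situation of (c), every pool ends empty. The bounds used at the tops of the chains were nonnegative, and the one for $D_1$ was $\alpha$. Replacing them by the exact values lowers our estimate by at least $\Gamma/\max D$, where
$$\Gamma=\alpha+\sum_{\text{all }B}(1-\kk(B)).$$
If some block is not a single term of $L$, its cross number is at most $\alpha$, and $\Gamma\ge1$. So suppose that all blocks are single terms. Since $\eps<1/q\le\kappa$, the sequence $S_0$ is nonempty, and hence $T$ has a nonzero term $h$. If it has two, then again $\Gamma\ge1$. If $h$ is the only one, then $S_0h$ is minimal zero-sum, so $1/\ord(h)\le\eps+1/Q$ by \eqref{eq:pgroup}. Then $\Gamma\ge\alpha+1-\eps-1/Q\ge1-1/Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Let $S$ be zero-sum free over $H\oplus G$, and let $S_0$ consist of its terms in $H$. For every other term $(h,g)$, give $h$ the label $\ord(g)$. Let $D$ be the set of divisors of $pn$ greater than $1$, and put two of them in the same chain if their ratio is a power of $p$. Take $d_0=p$. By \eqref{eq:hyp}, Lemma~\ref{lem:elim} gives a block system with loss at most $\eps=\kappa-\kk(S_0)$.

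Let $S'$ be the sequence of $G$-components of the block sums. By (a), a nonempty zero-sum subsequence of $S'$ would give one of $S$, so $S'$ is zero-sum free. The term coming from a block $B$ has order dividing $d(B)$. Therefore
$$\kk(S)\le\kk(S_0)+\kk(S')+\eps\le\kk(H)+\kk(G).$$
Concatenating extremal sequences over $H$ and $G$ gives the reverse inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The \emph{deficiency} $\delta(S)$ of a primitive sequence $S$ over $G$ is $\kk^\star(G)-\kk(S)$ if $S$ is zero-sum free, and $\KK^\star(G)-\kk(S)$ otherwise. For a subgroup $N$, let $S_N$ be the subsequence of terms in $N$. Its deficiency is always taken relative to $N$. For a positive integer $n$ put
$$\beta(n)=\min_{\ell\text{ prime}}\ \sum_{\substack{1<d\mid n\\ \ell\nmid d}}\frac1d.$$
If a set $\mathcal R$ of primes contains all prime divisors of $n$ with at most one exception, then
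\begin{equation}\label{eq:beta}
\beta(n)\le\prod_{\ell\in\mathcal R}\frac{\ell}{\ell-1}-1.
\end{equation}
In particular, $\beta$ vanishes at $1$ and at prime powers.

Let $G=P\oplus A$ be as in the first sentence of Theorem~\ref{thm:main}. For each prime $q$ dividing $|A|$, let $A_q$ be the Sylow $q$-subgroup and $\rho_q$ its rank, and put
$$G_{>q}=P\oplus\bigoplus_{\ell>q}A_\ell,\qquad n_q=\frac{\exp(G_{>q})}p.$$

\begin{lem}\label{lem:step}
Let $S$ be a primitive sequence over $G$ such that $S_A$ is zero-sum free, and put $\eps_q=\delta(S_{A_q})\ge0$. Then
$$p\,\delta(S)\ge(p-1)\,\delta(S_A)-\sum_q\rho_q\,q\,\beta(n_q)\,\eps_q.$$
\end{lem}

\begin{proof}
For a sequence $T$, let $w(T)$ be the sum of $1/\lcm(p,\ord(g))$ over its terms $g$. Let $T_0$ be obtained from $S$ by removing all the $S_{A_q}$. Then
\begin{equation}\label{eq:w}
w(T_0)=\kk(S)-\Bigl(1-\frac1p\Bigr)\kk(S_A)-\frac1p\Bigl(\kk^\star(A)-\sum_q\eps_q\Bigr).
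\end{equation}

We eliminate the primes $q$ in increasing order, starting with $T=T_0$. At stage $q$ we have a sequence $T$ over $A_q\oplus G_{>q}$ such that $U=T\prod_{\ell\ge q}S_{A_\ell}$ is primitive. For each term $(h,g)$ of $T$, give $h$ the label $\lcm(p,\ord(g))$, which lies in $D=\{pd:d\mid n_q\}$. Partition $D$ into chains along the powers of a prime attaining the minimum in $\beta(n_q)$. Then $d_0=p$ and $\sum_{j\ge1}1/d_j=\beta(n_q)/p$.

Apply Lemma~\ref{lem:elim} with $S_0=S_{A_q}$, and let $T'$ be the sequence of $G_{>q}$-components of the block sums. A block $B$ contributes at least $1/d(B)$ to $w(T')$, so
\begin{equation}\label{eq:stage}
w(T)\le w(T')+\frac{\eps_q}p\bigl(1+\rho_q\,q\,\beta(n_q)\bigr).
\end{equation}
By (a), every nonempty zero-sum subsequence of $U'=T'\prod_{\ell>q}S_{A_\ell}$ lifts to a nonempty zero-sum subsequence of $U$, which must be all of $U$. Hence $U'$ is primitive. Moreover, if $U'$ is minimal zero-sum, then so is $U$, and the block system is complete. In that case (c) lowers the right side of \eqref{eq:stage} by
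$$\frac1{\exp(G_{>q})}-\frac1{\exp(A_q\oplus G_{>q})}.$$

The last stage produces a primitive sequence $T_1$ over $P$, and $w(T_1)\le\kk(T_1)$. If $T_1$ is zero-sum free, then $\kk(T_1)\le\kk^\star(P)$. If it is minimal zero-sum, then $\kk(T_1)\le\kk^\star(P)+1/\exp(P)$. In this second case $S$ is minimal zero-sum too, and the savings occur at every stage and add up to $1/\exp(P)-1/\exp(G)$. Let $\iota=1$ if $S$ is minimal zero-sum and $\iota=0$ otherwise. In all cases
$$w(T_0)\le\kk^\star(P)+\frac\iota{\exp(G)}+\frac1p\sum_q\eps_q\bigl(1+\rho_q\,q\,\beta(n_q)\bigr).$$
Substituting \eqref{eq:w} and rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the number of prime divisors of $|G|$. The group $A$ either has prime power order or satisfies one of the four hypotheses, with its largest prime in the role of $p$. So both conjectures hold for $A$.

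Let $S$ be a primitive sequence over $G$. If $S_A$ is not zero-sum free, then $S=S_A$ and
$$\kk(S)\le\KK^\star(A)\le\kk^\star(A)+\tfrac12\le\kk^\star(G),$$
so $\delta(S)>0$. From now on $S_A$ is zero-sum free, and hence $\delta(S_A)\ge0$.

\medskip
\emph{Step 1. We show that $\delta(S)\ge0$, with equality only if $\delta(S_A)=0$.} This will prove Conjecture~\ref{conj:value} for $G$.

\emph{Case 1.} Here $\beta(n_q)=0$, and Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:two}
\delta(S)\ge\Bigl(1-\frac1p\Bigr)\delta(S_A).
\end{equation}

\emph{Case 2.} Let $q<r$ be the prime divisors of $|A|$. Then $\beta(n_r)=0$. If $P$ is elementary, then also $\beta(n_q)=0$, and \eqref{eq:two} holds. In general $\beta(n_q)\le1/(b-1)$ with $b=\max(p,r)$. Inequality \eqref{eq:two} for the group $A_r\oplus A_q$ gives $\eps_q\le\frac r{r-1}\delta(S_A)$. Thus
\begin{equation}\label{eq:three}
p\,\delta(S)\ge\Bigl(p-1-\frac{\rho_q\,qr}{(r-1)(b-1)}\Bigr)\delta(S_A).
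\end{equation}
The coefficient is positive. Indeed, if $(q,r)=(2,3)$, then $b=p\ge5$ and the fraction is at most $3/2$. Otherwise $q\le r-2$, so $qr<(r-1)^2$, while $\rho_q\le p-1$ because $p$ is odd or $A$ is cyclic.

\emph{Case 3.} Let $q<r<s$ be the prime divisors of $|A|$, and let $a<b$ be the two largest of $r,s,p$. Put
$$\delta_2=\delta(S_{A_q\oplus A_r}),\qquad u=\frac{qr}{r-1},\qquad v=\frac{qr}{q-1}.$$
Applying \eqref{eq:two} to $A_q\oplus A_r$ in both orders gives $q\eps_q\le u\delta_2$ and $r\eps_r\le v\delta_2$. By \eqref{eq:three} for $A$, and by Lemma~\ref{lem:step} and \eqref{eq:beta} for $G$,
$$\delta(S_A)\ge\gamma\delta_2\qquad\text{and}\qquad p\,\delta(S)\ge(p-1)\delta(S_A)-c\,\delta_2,$$
where
$$\gamma=1-\frac1s-\frac{2u}{s(s-1)},\qquad c=\frac{2u(a+b-1)}{(a-1)(b-1)}+\frac{2v}{b-1}.$$
Since $p\ge11$, it suffices to check that $c<10\gamma$. Note that $b\ge11$ and $a\ge\min(s,p)$.

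If $(q,r)=(2,3)$, then $u=3$, $v=6$ and $a\ge5$, so $\gamma\ge\frac12$ and $c\le\frac94+\frac65<5$. Otherwise $q\le r-2$, so $u\le r-1\le s-3$. This gives $\gamma\ge\frac23$ for $s=7$, and $\gamma\ge1-\frac3s\ge\frac8{11}$ for $s\ge11$. If $q=2$, then $u\le\frac52$, $v=2r$ and $a\ge7$, so $c\le\frac{17}{12}+4<6$. If $q\ge3$, then $u\le a-1$ and $v\le\frac32r$, so $c\le4+3r/(b-1)$. This is at most $\frac{11}2$ for $s=7$ and at most $7$ for $s\ge11$. In each case $c<10\gamma$.

\emph{Case 4.} Put $\eps=\max_q\eps_q$. If $\eps=0$, then Lemma~\ref{lem:step} gives \eqref{eq:two}. Suppose $\eps>0$. List the prime divisors of $|G|$ as $\ell_1,\dots,\ell_\omega$ with $\eps_{\ell_1}=\eps$ and $\ell_\omega=p$. Let $N_j$ be the sum of the Sylow subgroups for $\ell_1,\dots,\ell_j$, and put $\delta_j=\delta(S_{N_j})$. We claim that
$$\delta_j\ge\Bigl(1-\frac{(j-1)^3}{\omega^3}\Bigr)\eps\qquad(1\le j\le\omega).$$
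This is clear for $j=1$. Assume it for some $j<\omega$, and apply Lemma~\ref{lem:step} to $N_{j+1}$ with $N_j$ in the role of $A$. If $q$ is one of $\ell_1,\dots,\ell_j$ and exactly $i$ of these exceed $q$, then $i\le q$, and \eqref{eq:beta} gives $\beta(n_q)\le(1+1/q)^i-1\le2i/q$. Summing over $i=0,\dots,j-1$ yields
$$\delta_{j+1}\ge\Bigl(1-\frac1{\omega^3}\Bigr)\delta_j-\frac{2j(j-1)}{\omega^3}\,\eps.$$
The claim follows, as $1+2j(j-1)\le j^3-(j-1)^3$. Hence $\delta(S)=\delta_\omega>0$.

\medskip
\emph{Step 2. We describe $S$ when $\delta(S)=0$.} By Step 1, $\kk(S_A)=\kk(A)$, so $S_A$ is split. Also $\Sigma_0(S_A)=A$, since otherwise $S_A$ could be extended to a longer zero-sum free sequence. Put $V=SS_A^{-1}$, and let $\pi\colon G\to P$ be the projection. Every nonempty zero-sum subsequence of $\pi(V)$ can be completed by terms of $S_A$ to one of $S$. So $\pi(V)$ is zero-sum free if $S$ is, and minimal zero-sum if $S$ is. Each term $g\notin P$ of $V$ contributes at least $1/(2\ord(\pi(g)))$ to $\kk(\pi(V))-\kk(V)$, and the other terms contribute $0$.

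If $S$ is zero-sum free, then $\kk(V)=\kk(P)\ge\kk(\pi(V))$. Hence $V$ lies in $P$, and $S$ is split.

If $S$ is minimal zero-sum, then $\kk(V)=\kk^\star(P)+1/\exp(G)$, so
$$\kk(\pi(V))-\kk(V)<\frac1{\exp(P)}.$$
Thus $V$ has at most one term $g\notin P$, and such a term satisfies $\ord(\pi(g))=\exp(P)$. There is one, because $\sigma(S_A)\ne0$. So $Sg^{-1}$ is split. Finally, write $\ord(g)=e\exp(P)$ with $e>1$. The fractional part of $\exp(P)\kk(V)$ equals both $1/e$ and $1/\exp(A)$, and therefore $\ord(g)=\exp(G)$.
\end{proof}

\section{Concluding Remarks}

The natural goal is Corollary~\ref{cor:ranktwo} for all $n$. We have not proved this, even for cyclic groups. The obstacle is the sum in Lemma~\ref{lem:step}, which arises from orders that are incomparable under divisibility and becomes too large when there are many small primes. In rank two, the first set of primes that our estimates miss is $\{2,3,5,7\}$.

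For $P\oplus A_q\oplus A_r$ with $q<r$, the coefficient in \eqref{eq:three} is also positive when $p=2$ and $r>2q+1$. So with three primes, the only groups $P\oplus A$ left undecided here are those in which $P$ is a $2$-group of rank at least three and exponent at least four, $A_q$ has rank two, and $r\le2q+1$.

Lemma~\ref{lem:short} does not extend to rank three. Over $C_2^3$, the minimal zero-sum sequence $e_1e_2e_3(e_1+e_2+e_3)$ has $\phi=1/2$ and cross number $2$. A second Sylow subgroup of higher rank would therefore require a different argument.

\begin{thebibliography}{9}
\bibitem{BS} A. Bashir and W. A. Schmid, \emph{Sets of cross numbers of sequences over finite abelian groups}, arXiv:2403.07138.
\bibitem{G} A. Geroldinger, \emph{The cross number of finite abelian groups}, J. Number Theory 48 (1994), 219--223.
\bibitem{GH} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.
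\bibitem{GS} A. Geroldinger and R. Schneider, \emph{The cross number of finite abelian groups II}, European J. Combin. 15 (1994), 399--405.
\bibitem{H} X. He, \emph{Cross number invariants of finite abelian groups}, J. Number Theory 136 (2014), 100--117; arXiv:1308.3896.
\bibitem{Kim} B. Kim, \emph{The cross number of minimal zero-sum sequences in finite abelian groups}, J. Number Theory 157 (2015), 99--122; arXiv:1410.6867.
\bibitem{KZ} U. Krause and C. Zahlten, \emph{Arithmetic in Krull monoids and the cross number of divisor class groups}, Mitt. Math. Ges. Hamburg 12 (1991), 681--696.
\bibitem{WZ} C. Wang and K. Zhao, \emph{On zero-sum subsequences of length not exceeding a given number}, J. Number Theory 176 (2017), 365--374.
\end{thebibliography}

\end{document}
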